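\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GMC}{\mathrm{GMC}}

\begin{document}

\title[An elementary proof of GMC(2)]
      {An elementary proof of the two-variable\\ Gaussian Moments Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a complex polynomial in two independent standard real Gaussian
variables $X,Y$, and suppose that all moments $\E(P^m)$, $m\ge1$, vanish.
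Wilson proved that, when $P$ is expanded in $Z=(X+iY)/\sqrt2$ and
$W=(X-iY)/\sqrt2$, the weights $\deg_Z-\deg_W$ of its monomials are all
positive or all negative. This gives the two-variable Gaussian Moments
Conjecture in the form $\E(QP^m)=0$ for $m>\deg Q$. We give a short,
self-contained proof. It consists of one congruence for $p$th powers, one
factorization of a formal power series, and the connectedness of the real line.
The two theorems quoted in the earlier proof, namely the one-variable cases of
the Duistermaat--van der Kallen theorem and of the Factorial Conjecture, are
proved along the way.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\E$ denote expectation for the standard Gaussian measure on $\R^n$. The
Gaussian Moments Conjecture $\GMC(n)$ of Derksen, van den Essen and Zhao
\cite{DvdEZ} concerns complex polynomials $P$ in $n$ variables with
\begin{equation}\label{eq:hyp}
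  \E(P^m)=0\qquad(m\ge1).
\end{equation}
It predicts that, for any polynomial $Q$, only finitely many of the mixed
moments $\E(QP^m)$ are nonzero. This is true for $n=1$
\cite[Prop.~4.2]{DvdEZ}. In July 2026 Long \cite{Long} disproved it for all
$n\ge3$, and Wilson \cite{Wilson} proved it for $n=2$.

For $n=2$, call the two Gaussian variables $X,Y$ and put
\[
  Z=\frac{X+iY}{\sqrt2},\qquad W=\frac{X-iY}{\sqrt2}.
\]
The \emph{weight} of the monomial $Z^aW^b$ is $a-b$. We call an element of
$\C[X,Y]=\C[Z,W]$ \emph{one-sided} if its monomials all have weight $\ge1$ or
all have weight $\le-1$.

Wilson shows that \eqref{eq:hyp} makes $P$ one-sided. He specializes the
coefficients to a number field, selects an edge of the Newton polygon that
meets the diagonal, and estimates the terms of $\E(P^{qp})$ at infinitely many
unramified primes $p$ with the help of Kummer's theorem. He then quotes two
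substantial results. The theorem of Duistermaat and van der Kallen \cite{DvdK}
excludes weights of opposite signs, and the one-variable Factorial Conjecture
\cite[Thm.~4.9]{vdEWZ} excludes weight zero. Our aim is a much shorter proof of
the same theorem that assumes neither result.

\begin{theorem}[Wilson]\label{thm:main}
Every $P\in\C[X,Y]$ satisfying \eqref{eq:hyp} is one-sided. For such a $P$ and
any $Q\in\C[X,Y]$,
\[
  \E(QP^m)=0\qquad\text{for all } m>\deg Q .
\]
Thus $\GMC(2)$ is true.
\end{theorem}

The proof rests on three observations. First, after division by a suitable
factorial, the $p$th moment is congruent modulo $p$ to the $p$th power of a
single coefficient. This holds for every prime, in the ring generated by the
original complex coefficients, so number fields and valuations are not needed.
Second, a counterexample to the one-variable Duistermaat--van der Kallen
theorem would make $t$ integral over $\C[1/t]$, which proves that theorem in a
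few lines. Third, if all faces are treated at once, no edge has to be
constructed and weight zero is not a separate case.

Several ideas come from earlier work. The plan of passing to a face by means of
the moments of index $qp$, and then studying constant terms, is Wilson's.
Isolating a lowest factorial by a $p$th power goes back to van den Essen,
Wright and Zhao \cite{vdEWZ}. The factorization in Section \ref{sec:ct} is the
formal Wiener--Hopf factorization \cite{Spitzer,Gessel}, and the product of
roots that it computes is familiar in lattice path enumeration \cite{BF}. The
idea of seeking a contradiction at $t=\infty$ occurs in \cite{DvdK} and in
Monsky's algebraic proof, which is presented with Puiseux series and partial
fractions in \cite[\S5]{vdES}; integrality replaces those tools here. We also
recall informal online accounts, for which we have no precise reference, that
combine a face with the Frobenius map and treat the same product of roots by
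Galois theory.

Section \ref{sec:prelim} fixes notation. Sections \ref{sec:cong} and
\ref{sec:ct} contain one lemma each and are independent of one another. Section
\ref{sec:proof} deduces the theorem, and Section \ref{sec:remarks} comments on
the scope of the argument and recovers the known one-variable results.

\section{Moments, initial forms and integrality}\label{sec:prelim}

In polar coordinates $Z=\sqrt U e^{i\Theta}$ and $W=\sqrt U e^{-i\Theta}$,
where $U$ is exponential with mean one and $\Theta$ is an independent uniform
angle. Hence
\begin{equation}\label{eq:moments}
  \E(Z^aW^b)=\delta_{ab}\,a!\qquad(a,b\ge0).
\end{equation}

For $s\in\R$, define the \emph{$s$-degree} of a monomial by
\begin{equation}\label{eq:sdeg}
  \deg_s(Z^aW^b)=b+s(a-b).
\end{equation}
It is additive on products, and $\deg_s(Z^aW^a)=a$ for every $s$. For $P\ne0$,
the \emph{initial form} $P_s$ is the sum of the terms of $P$ of least
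$s$-degree. As $\C[Z,W]$ is a domain, $(P^m)_s=(P_s)^m$.

Let $B$ be a subring of a field. The elements of the field that are integral
over $B$, that is, are roots of monic polynomials over $B$, form a ring
\cite[Cor.~5.3]{AM}. This is the only result we quote. Note also that, for
nonzero $x\in B$,
\begin{equation}\label{eq:unit}
  1/x\text{ is integral over }B\quad\Longrightarrow\quad 1/x\in B,
\end{equation}
as one sees on multiplying a monic equation of degree $N$ for $1/x$ by
$x^{N-1}$.

\section{A congruence for prime moments}\label{sec:cong}

\begin{lemma}[No initial term of weight zero]\label{lem:cong}
Let $P\in\C[Z,W]$ be nonzero, with $\E(P^p)=0$ for every prime $p$. Then no
initial form $P_s$ contains a monomial of weight zero.
\end{lemma}

\begin{proof}
Write $P=\sum c_{ab}Z^aW^b$, and suppose that $Z^nW^n$ occurs in $P_s$. Then
$c=c_{nn}$ is nonzero and every monomial of $P$ has $s$-degree at least $n$.
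Let $A\subset\C$ be the ring generated by the $c_{ab}$ and $1/c$. For any prime
$p$, the multinomial theorem gives
\[
  P^p=\sum c_{ab}^{\,p}Z^{pa}W^{pb}+pT,\qquad T\in A[Z,W],
\]
where every monomial of $T$ has $s$-degree at least $pn$. In particular
$Z^aW^a$ can occur in $T$ only if $a\ge pn$, so $\E(T)\in(pn)!\,A$ by
\eqref{eq:moments}. Taking expectations and dividing by $(pn)!$, we get
\[
  0=c^p+\sum_{a>n}c_{aa}^{\,p}\,\frac{(pa)!}{(pn)!}+p\,\frac{\E(T)}{(pn)!}
  \equiv c^p\pmod{pA},
\]
because $(pa)!/(pn)!$ is a multiple of $pa$ when $a>n$. Since $c$ is a unit of
$A$, it follows that $1/p\in A$ for every prime $p$.

This is impossible in a finitely generated subring of $\C$, for the following
standard reason. Among the generators of $A$ choose a maximal family $y$ that
is algebraically independent over $\Q$. Each generator is a root of a nonzero
polynomial over $\Z[y]$; let $d\ne0$ be the product of the leading coefficients
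of these polynomials. Every element of $A$ is then integral over $\Z[y,1/d]$.
By \eqref{eq:unit}, $1/p\in A$ implies $1/p\in\Z[y,1/d]$, so that $p$ divides
$d$ in the polynomial ring $\Z[y]$. Only finitely many primes do so.
\end{proof}

\section{The constant-term lemma}\label{sec:ct}

Write $\CT$ for the coefficient of $z^0$. The next statement is the
one-variable case of the theorem of Duistermaat and van der Kallen \cite{DvdK}.

\begin{lemma}[Constant terms]\label{lem:ct}
If $f\in\C[z,z^{-1}]$ and $\CT(f^m)=0$ for all $m\ge1$, then the exponents
occurring in $f$ are all positive or all negative.
\end{lemma}

\begin{proof}
Suppose not. Since $\CT(f)=0$, the lowest and highest terms of $f$ are then
$\alpha z^{-j}$ and $\beta z^k$ with $j,k\ge1$ and $\alpha\beta\ne0$.

\smallskip
\noindent\emph{Factorization.} We work in $\C[z,z^{-1}][[t]]$. By hypothesis
the series $\log(1-tf)=-\sum_{m\ge1}t^mf^m/m$ has no term in $z^0$. It
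therefore equals $L_-+L_+$, where $L_-$ collects the negative powers of $z$ and
$L_+$ the positive ones. Both are divisible by $t$, so we may put
$G=\exp L_-$ and $H=\exp L_+$. Then
\[
  1-tf=GH,\qquad
  G^{\pm1}\in1+z^{-1}\C[z^{-1}][[t]],\qquad
  H^{\pm1}\in1+z\,\C[z][[t]].
\]
The identity $G=(1-tf)H^{-1}$ shows that the lowest term of $G$ with respect to
$z$ is $-\alpha tz^{-j}$. The identity $H=(1-tf)G^{-1}$ shows that $H$ involves
no power of $z$ above $z^k$. Thus $H$ and
\[
  z^jG=z^j+\dots-\alpha t
\]
are polynomials in $z$ over $\C[[t]]$, and their product is $z^j(1-tf)$.

\smallskip
\noindent\emph{Integrality.} Consider the $j$ roots of $z^jG$ in an algebraic
closure of $\C((t))$. Each is also a root of $\beta^{-1}z^j(f-1/t)$, which is a
polynomial in $z$ over $\C[1/t]$ and is monic because $k\ge1$. These roots are
therefore integral over $\C[1/t]$, and so is their product $\pm\alpha t$. Now
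\eqref{eq:unit}, with $x=1/t$, gives $t\in\C[1/t]$, which is false.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $P$ satisfy \eqref{eq:hyp}. We may assume $P\ne0$.

\smallskip
\noindent\emph{Step 1: every initial form is one-sided.} Fix $s\in\R$ and put
$f(z)=P_s(z,z^{-1})$, substituting $z$ for $Z$ and $z^{-1}$ for $W$. By
\eqref{eq:sdeg}, a monomial is determined by its weight and its $s$-degree.
Hence no terms cancel, and the exponents of $f$ are exactly the weights
occurring in $P_s$. For each $m\ge1$, Lemma \ref{lem:cong} applied to $P^m$
shows that $(P_s)^m=(P^m)_s$ has no monomial of weight zero, so $\CT(f^m)=0$.
By Lemma \ref{lem:ct}, the weights in $P_s$ are nonzero and have a common sign
$\varepsilon(s)\in\{1,-1\}$.

\smallskip
\noindent\emph{Step 2: $P$ is one-sided.} The $s$-degrees of the finitely many
monomials of $P$ are continuous in $s$. So, for $s'$ close to $s$, every
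monomial of $P_{s'}$ occurs in $P_s$. Thus $\varepsilon$ is locally constant on
$\R$, hence constant. By \eqref{eq:sdeg}, $\varepsilon(s)$ is the sign of the
least weight in $P$ when $s>\deg P$, and the sign of the greatest weight when
$s<-\deg P$. These two weights are therefore both positive or both negative.

\smallskip
\noindent\emph{Step 3: the threshold.} By Step 2, all weights in $P^m$ have
absolute value at least $m$, while those in $Q$ have absolute value at most
$\deg Q$. For $m>\deg Q$ the product $QP^m$ thus has no monomial of weight
zero, and $\E(QP^m)=0$ by \eqref{eq:moments}. \qed

\section{Remarks and a corollary}\label{sec:remarks}

\begin{remark}[Where the dimension enters]
Lemma \ref{lem:cong} uses the fact that the nonzero monomial moments
$0!,1!,2!,\dots$ form a chain under divisibility. With two conjugate pairs of
variables these moments become $a_1!\,a_2!$, and the one that minimizes a
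linear form in $(a_1,a_2)$ need not divide the others. The division by $(pn)!$
then has no counterpart, in keeping with the counterexamples of \cite{Long}.
\end{remark}

\begin{remark}[Lemma \ref{lem:ct} is contained in the theorem]
Given $f=\sum_{|j|\le N}f_jz^j$, put $P=\sum_j f_jZ^{N+j}W^{N-j}$. Then
$\E(P^m)=(Nm)!\,\CT(f^m)$, so Lemma \ref{lem:ct} is a special case of Theorem
\ref{thm:main}. Any proof of the theorem must therefore either establish that
lemma or rely on an outside result that does.
\end{remark}

Neither of the following known results, \cite[Thm.~4.9]{vdEWZ} and
\cite[Prop.~4.2]{DvdEZ}, was used above, and both now follow at once.

\begin{corollary}[One variable]
Let $C$ be a complex polynomial in one variable.
\begin{enumerate}
\item[(i)] If $\int_0^\infty C(u)^me^{-u}\,du=0$ for all $m\ge1$, then $C=0$.
This is the one-variable Factorial Conjecture.
\item[(ii)] If $\E\bigl(C(X)^m\bigr)=0$ for all $m\ge1$, then $C=0$. In
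particular $\GMC(1)$ holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $P=C(ZW)$ in (i) and $P=C\bigl((Z+W)/\sqrt2\bigr)$ in (ii). In both cases
$P$ satisfies \eqref{eq:hyp}, so it is one-sided. It is also unchanged by the
exchange of $Z$ and $W$, which negates all weights. Hence $P=0$.
\end{proof}

\end{document}
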